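# Record correlations of symmetric random walks with a staying probability: the sharp threshold p = 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random walk that stays in place with probability $p$ and otherwise makes a nonzero jump drawn from an arbitrary symmetric law, which may be continuous, discrete or mixed. For continuous jumps, Majumdar, Mounaix and Schehr conjectured that the connected correlation of two record events obeys $C_p<C_0$. They suggested that this inequality, and a decrease of the Fano factor with $p$, also hold on a lattice. We settle these questions. For continuous jumps we prove the optimal bounds $(1-p)^3C_0\le C_p<(1-p)C_0$ at distinct times. On a lattice, $C_p<C_0$ is false in general. However, for every symmetric jump law and every pair of times, $C_p$ is strictly decreasing on $1/4\le p\le1$, and the constant $1/4$ cannot be lowered. Finally, for every symmetric law, the covariances of the record numbers decrease on the whole interval $0\le p\le1$, and so does the Fano factor after $N\ge2$ steps.

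## I. Introduction

A record in a time series is an entry that exceeds all the earlier ones (see [1] for a review). For a random walk with symmetric continuous jumps, the statistics of records do not depend on the jump law [2], as a consequence of the Sparre Andersen theorem [3]. Real data often contain ties, and ties change the picture. For independent entries, such as rainfall amounts with dry days, they create negative correlations between record events [4].

Majumdar, Mounaix and Schehr [5] studied the analogous question for the walk $x_0=0$, $x_m=x_{m-1}+\eta_m$, with independent jumps of law
$$f=p\,\delta_0+(1-p)f_0 .$$
Let $\sigma_m=1$ if $x_m>\max(x_0,\dots,x_{m-1})$ and $\sigma_m=0$ otherwise, with $\sigma_0=1$. The observables are the record number $R_N=\sum_{m=0}^N\sigma_m$, its Fano factor, and the connected correlation:
$$F_N(p)=\frac{\mathrm{Var}\,R_N}{\langle R_N\rangle},\qquad C_p(m_1,m_2)=\langle\sigma_{m_1}\sigma_{m_2}\rangle-\langle\sigma_{m_1}\rangle\langle\sigma_{m_2}\rangle .$$

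For symmetric continuous $f_0$, Ref. [5] gives universal formulas for these quantities. Its central qualitative claim is that $C_p<C_0$. This was checked with computer algebra and in several limits, and a general proof was left open. The decrease of $F_N$ with $p$ was read off from the formulas. The authors also suggested that both properties survive for lattice walks, whose record statistics are not universal [6].

Related work includes the multi-time distributions of records [7]. Recently, Iľkovič and Yan [8] obtained optimal bounds on survival probabilities over all symmetric laws with a given staying probability. Those bounds compare different laws at fixed $p$. They do not determine how the correlations of a given walk vary with $p$.

In this paper $f_0$ is **any symmetric probability law with no atom at $0$**. We make no assumption on its moments or regularity. Our results are the following.

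* **Theorem 1 (sharp threshold).** For every $f_0$ and all $m_1,m_2\ge1$, $C_p(m_1,m_2)$ is strictly decreasing in $p$ on $[1/4,1]$. The constant $1/4$ is optimal: for jumps $\pm1$, $C_p(1,3)=p(1-p)^3/8$, which increases on $[0,1/4]$.

* **Theorem 2 (the inequality $C_p<C_0$).**
  (a) If $f_0$ is continuous, then $C_p(m_1,m_2)$ is strictly decreasing on $[0,1]$ for all $m_1,m_2\ge1$. For $m_1\ne m_2$ and $0<p<1$,
  $$(1-p)^3\,C_0(m_1,m_2)\le C_p(m_1,m_2)<(1-p)\,C_0(m_1,m_2),$$
  and both factors are optimal.
  (b) If $f_0$ is supported on the odd integers and its walk is recurrent, then there are infinitely many $j$ such that $C_p(1,j)>C_0(1,j)$ for all sufficiently small $p>0$.

* **Theorem 3 (record numbers).** For every $f_0$, the following are strictly decreasing in $p$ on $[0,1]$: $\langle R_N\rangle$ and $\mathrm{Cov}(R_M,R_N)$ for all $M,N\ge1$, and $F_N(p)$ for all $N\ge2$. The last statement is false for $N=1$.

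Theorem 2(a) proves and sharpens the conjecture of [5]. Of the two suggested lattice extensions, the one for the Fano factor is true for $N\ge2$. The one for correlations is false, and Theorem 1 is its correct replacement.

Section II sets up exact relations and proves Theorem 2. Section III proves Theorem 1, and Section IV proves Theorem 3. We conclude in Section V. Some short-time inequalities are established in the Appendix.

## II. Correlation between record events: exact relations

### A. Survival probability and its dependence on $p$

Put $a=1-p$ and define
$$q_m=\mathrm{Prob}(x_1>0,\dots,x_m>0),\qquad q_0=1,\qquad g_j=q_{j-1}-q_j\ge0 .$$
Thus $g_j$ is the probability that the first non-positive position after the start occurs at step $j$. Time reversal gives $\langle\sigma_m\rangle=q_m$, and the Markov property gives $\langle\sigma_m\sigma_{m+k}\rangle=q_mq_k$. Hence, as in [5],
$$C_p(m,m+k)=q_m(q_k-q_{m+k})=q_m\sum_{j=k+1}^{k+m}g_j\ \ge0 .\tag{1}$$

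The Sparre Andersen theorem [3] states that, for any jump law,
$$Q(s)=\sum_{m\ge0}q_ms^m=\exp\sum_{n\ge1}\frac{\rho_n s^n}{n},\qquad \rho_n=\mathrm{Prob}(x_n>0).\tag{2}$$
By symmetry, $\rho_n=\frac12[1-\mathrm{Prob}(x_n=0)]\le\frac12$. Comparing coefficients in (2) and in its derivative gives
$$q_m\le\binom{2m}{m}4^{-m}\le\frac1{\sqrt{\pi m}},\qquad nq_n=\sum_{k=1}^n\rho_kq_{n-k}\le\frac12\sum_{m=0}^{n-1}q_m .\tag{3}$$

We use the operator $D=a\,\partial/\partial a$. A quantity decreases with $p$ when its image under $D$ is positive.

Let independent variables $\xi_i\in\{0,1\}$ of mean $a$ decide whether the walker moves at step $i$. For an observable $\Phi$ of finitely many steps, differentiation of the Bernoulli weights gives the Margulis–Russo formula [9],
$$D\langle\Phi\rangle=\sum_i\langle\Phi-\Phi|_{\xi_i=0}\rangle .\tag{4}$$
As far as record numbers are concerned, setting $\xi_i=0$ deletes step $i$. So for any function $\psi$,
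$$D\langle\psi(R_N)\rangle=N\langle\psi(R_N)-\psi(R_{N-1})\rangle .\tag{5}$$
In particular $D\langle R_N\rangle=Nq_N$. Taking differences, for $m\ge1$ and $j\ge2$,
$$Dq_m=mq_m-(m-1)q_{m-1}=q_m-(m-1)g_m,\qquad Dg_j=jg_j-(j-2)g_{j-1}.\tag{6}$$

We also need a finite version of these relations. The walk with parameter $\lambda a$, where $0\le\lambda\le1$, is obtained by freezing each step of the walk with parameter $a$ with probability $1-\lambda$. The event defining $q_m$ requires the first step to be unfrozen. The event defining $g_j$, for $j\ge2$, requires the first and last steps to be unfrozen. Let $K_n$ be binomial with parameters $(n,\lambda)$, and let $\mathbb E$ denote averages over auxiliary variables. Then
$$q_m(\lambda a)=\lambda\,\mathbb E\,q_{1+K_{m-1}}(a),\qquad g_j(\lambda a)=\lambda^2\,\mathbb E\,g_{2+K_{j-2}}(a).\tag{7}$$
Since $D$ commutes with rescaling of $a$, the sequences $Dq_m$ and $Dg_j$ also satisfy (7).

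Let $\gamma_j$ and $v_n$ be the values of $g_j$ and $\mathrm{Prob}(x_n=0)$ at $p=0$. By (2),
$$1-\sum_{j\ge1}\gamma_js^j=\sqrt{1-s}\,\exp\Big(-\sum_{n\ge2}\frac{v_ns^n}{2n}\Big).\tag{8}$$
In particular $\gamma_1=\frac12$ and $\gamma_2=\frac18+\frac14v_2$. Equation (7) then gives, for all $p$ and $j\ge2$,
$$g_j\ge a^2p^{j-2}\gamma_2,\qquad g_3=a^2(p\gamma_2+a\gamma_3)\ge p\,g_2 .\tag{9}$$

### B. Continuous jumps: proof of Theorem 2(a)

For continuous $f_0$ and $p=0$, we have $q_m=\binom{2m}m4^{-m}=\frac1\pi\int_0^1y^{m-1}\sqrt{y/(1-y)}\,dy$. Insert this in (7) and put $x=p+ay$. For $m\ge1$,
$$q_m=\frac a\pi\int_0^1(p+ay)^{m-1}\sqrt{\frac y{1-y}}\,dy=\frac{\sqrt a}\pi\int_p^1\frac{x^{m-1}}{\sqrt{1-x}}\sqrt{1-\frac{1-x}{1-p}}\;dx .\tag{10}$$
This is an integral form of the hypergeometric expression in [5]. For $g_j$ with $j\ge2$, the factor $x^{m-1}$ is replaced by $x^{j-2}(1-x)$.

In the last integral, both the domain and the integrand shrink as $p$ grows. So $q_m/\sqrt a$ and $g_j/\sqrt a$ are strictly decreasing. By (1), $C_p/(1-p)$ is strictly decreasing when $m_1\ne m_2$, which gives the upper bound. As $m,j\to\infty$ the integrals concentrate at $x=1$, where the last square root equals $1$. Hence $C_p/C_0\to1-p$ when $m_1$ and $m_2-m_1$ both tend to infinity.

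In the first integral, $p+ay\ge y$ gives $q_m(a)\ge a\,q_m(1)$, and similarly $g_j(a)\ge a^2g_j(1)$. This is the lower bound, with equality at $(m_1,m_2)=(1,2)$.

On the diagonal, $C_p(m,m)=q_m(1-q_m)$ is strictly decreasing because $q_m$ is strictly decreasing and $q_m\le1/2$. ∎

### C. Lattice jumps: counterexamples

For jumps $\pm1$ we have $\gamma_2=1/4$ and $\gamma_3=0$. Since $q_1=a/2$, Eqs. (1) and (9) give
$$C_p(1,3)=\frac{p(1-p)^3}8 .$$
This exceeds $C_0(1,3)=0$ for every $0<p<1$, and it is maximal at $p=1/4$. The optimality claim of Theorem 1 follows.

*Proof of Theorem 2(b).* By (1) and (6), at $p=0$,
$$DC(1,j)=\tfrac12\big[(j+1)\gamma_j-(j-2)\gamma_{j-1}\big].$$
It suffices to show that this is negative for infinitely many $j$. Suppose that it is nonnegative for all large $j$.

Then $c_j=j\gamma_j$ satisfies $c_j-c_{j-1}\ge-\gamma_j-\gamma_{j-1}$ for large $j$. Since $\sum\gamma_j\le1$, the negative increments of $c_j$ are summable and $\liminf c_j=0$. Hence $\sum_j|c_j-c_{j-1}|<\infty$. With $G(s)=\sum\gamma_js^j$ and $c_0=0$, the function $(1-s)G'(s)=\sum_j(c_j-c_{j-1})s^{j-1}$ is therefore bounded on $(-1,0)$.

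On the other hand, (8) gives
$$G'(s)=\frac{1-G(s)}2\Big[\frac1{1-s}+\sum_{n\ge2}v_ns^{n-1}\Big].$$
On $(-1,0)$ we have $1-G(s)\ge1/2$, because $\gamma_1=1/2$. Only even $n$ contribute to the sum, and $\sum v_n=\infty$ by recurrence. So $G'(s)\to-\infty$ as $s\to-1$, a contradiction. ∎

## III. Correlation for arbitrary symmetric jumps: the threshold $p=1/4$

Define $w_j=Dg_j+g_j/3$ for $j\ge2$. The core of the proof is the following estimate, uniform in $f_0$ and in time:
$$\text{at }p=\tfrac14:\qquad Dq_m\ge\frac{q_m}3\quad(m\ge1),\qquad w_j\ge0\quad(j\ge4),\qquad w_3+w_4\ge0 .\tag{11}$$
We prove (11) in Sections III A–C, and deduce Theorem 1 in Section III D.

### A. Spectral representation

Let $\hat f_0(k)=\int\cos(k\eta)f_0(d\eta)$. For the walk with $p=0$,
$$\frac1L\int_0^L\hat f_0(k)^n\,dk=\Big\langle\frac{\sin Lx_n}{Lx_n}\Big\rangle\longrightarrow v_n\qquad(L\to\infty),$$
where the ratio is read as $1$ when $x_n=0$. So, for $k$ uniform on $[0,L]$, the variable $\hat f_0(k)$ converges in law to a variable $Y\in[-1,1]$ with $\mathbb EY^n=v_n$. In particular $\mathbb EY=0$.

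For a continuous convex function $\psi$, Jensen's inequality gives $\psi(\hat f_0(k))\le\int\psi(\cos k\eta)f_0(d\eta)$. Averaging over $k$ and using $\eta\ne0$, we obtain
$$\mathbb E\,\psi(Y)\le\frac1\pi\int_0^\pi\psi(\cos\theta)\,d\theta .\tag{12}$$
This kind of comparison with the $\pm1$ walk is a standard device in Littlewood–Offord theory [10].

For general $p$, we have $\mathrm{Prob}(x_n=0)=\mathbb EX^n$ with $X=p+aY$. Equations (2) and (6) give
$$\sum_{m\ge1}Dq_m\,s^m=s(1-s)Q'(s)=\frac{Q(s)}2\,\mathbb E\,\frac{s(1-X)}{1-sX}.$$
Introduce the polynomials
$$\Xi_n(x)=\sum_{i=1}^ng_ix^{n-i}-x^n,\qquad\text{so that}\qquad \Xi_n=g_n+x\,\Xi_{n-1},\quad \Xi_0=-1 .$$
Their generating function is $-(1-s)Q(s)/(1-sx)$. Use $s(1-X)=(1-sX)-(1-s)$ for $Dq_n$, and multiply the previous identity by $-(1-s)$ for $Dg_{n+1}$. This yields the exact formulas
$$2Dq_n=q_n+\mathbb E\,\Xi_n(X),\qquad 2Dg_{n+1}=\mathbb E\big[(1-X)\,\Xi_n(X)\big].\tag{13}$$

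### B. Estimates at $p=1/4$

In this subsection and the next, $p=1/4$. Then $X\in[-1/2,1]$, $\mathbb E(1-X)=3/4$, $q_1=3/8$ and $g_1=5/8$. The Appendix proves, for every $f_0$,
$$\tfrac9{128}\le g_2\le\tfrac9{64},\qquad g_4\ge\tfrac12g_3,\qquad w_3+w_4\ge0,\qquad w_5\ge0,\qquad 20g_5\ge0.31,\qquad 3g_4\le\tfrac23q_4 .\tag{14}$$
It follows that $w_4=\frac{13}3g_4-2g_3\ge0$.

*Moments of $X$.* Write $X_+=\max(X,0)$ and $Z=\max(-X,0)$. For $0\le\theta\le\pi$, Bernoulli's inequality and $\cos(\theta/2)\le e^{-\theta^2/8}$ give
$$\tfrac34\cos\theta+\tfrac14\le\cos^3\tfrac\theta2\le e^{-3\theta^2/8},\qquad \tfrac34\cos\theta-\tfrac14\le\tfrac12\cos^6\tfrac\theta2\le\tfrac12e^{-3\theta^2/4}.$$
For $k\ge1$, the quantities $X_+^k$, $Z^k$ and $Z(1+Z)$ are convex functions of $Y$. So (12) gives
$$\mathbb EX_+^k\le\sqrt{\frac2{3\pi k}},\qquad \mathbb EZ^k\le\frac{2^{-k}}{\sqrt{3\pi k}},\qquad \mathbb E[Z(1+Z)]\le\frac{3\arccos\frac13+10\sqrt2}{32\pi}<0.18 .\tag{15}$$
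The last bound is the exact value of the integral in (12).

*The polynomials on $0\le x\le1$.* We have $\Xi_n=\sum_{i\le n} g_i(x^{n-i}-x^n)-q_nx^n$ and $x^{n-i}-x^n\ge i(1-x)x^{n-1}$. By (3),
$$\sum_{i=1}^n ig_i=\sum_{m=0}^{n-1}q_m-nq_n\ge nq_n .$$
Therefore
$$\Xi_n\ge q_nx^{n-1}\big[(n+1)(1-x)-1\big]\ge-q_nx^n .\tag{16}$$
Apply the first inequality to $\Xi_{n-1}$ in $\Xi_n=g_n+x\Xi_{n-1}$, and use $u(nu-1)\ge-1/(4n)$ with $u=1-x$. For $n\ge2$ this gives
$$(1-x)\Xi_n\ge(1-x)g_n-\frac{q_{n-1}}{4n}\,x^{n-1}.\tag{17}$$

*The polynomials at $x=-z$, with $0\le z\le1/2$.* Here $\Xi_2=g_2-z(\frac58+z)$. Put $\chi(z)=\max(0,-\Xi_2)$. Since $z^2-\frac38z\le\frac1{16}<g_2$, we have $\chi(z)\le z$.

By (9), $\Xi_3\ge\frac58z^2-g_2(z-\frac14)$. This is nonnegative, because $z-\frac14\le z^2$ and $g_2<\frac58$. Together with $\Xi_3=g_3-z\Xi_2$, it shows that $\Xi_3\ge z\chi$.

Suppose now that $n\ge4$ and $g_i\ge g_{i-1}/2$ for $4\le i\le n$. Iterating $\Xi_n=g_n-zg_{n-1}+z^2\Xi_{n-2}$ down to $\Xi_2$ or $\Xi_3$ gives
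$$\Xi_n(-z)\ge g_n-zg_{n-1}-(-1)^nz^{n-2}\chi(z)\ge-(-1)^nz^{n-2}\chi(z).\tag{18}$$

The last term is the parity oscillation. It has the unfavourable sign only for even $n$, and we shall offset it against the gain at the preceding odd $n$.

### C. Induction on time

Put $b_j=j(j-1)g_j$. By (6), $b_{n+1}-b_n=nDg_{n+1}$. We prove by induction on $n\ge5$ the statement
$$H(n):\qquad w_i\ge0\quad\text{and}\quad b_i\ge0.31\qquad\text{for }5\le i\le n .$$
The case $H(5)$ is contained in (14).

Assume $H(n)$. For $5\le i\le n$, the inequality $w_i\ge0$ reads $(i+\frac13)g_i\ge(i-2)g_{i-1}$, so $g_i\ge\frac9{16}g_{i-1}$. Together with $g_4\ge g_3/2$, this shows that (18) applies. Define
$$\nu_n=\mathbb E\big[(1+Z)Z^{n-2}\chi(Z)\big].$$
Since $Z\le1/2$ and $\chi(Z)\le Z$,
$$0\le\nu_n\le\tfrac12\nu_{n-1},\qquad \nu_n\le\tfrac32\,\mathbb EZ^{n-1}\le\frac{3\cdot2^{-n}}{\sqrt{3\pi(n-1)}} .$$
Inserting (17) and (18) in (13), we find
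$$2Dg_{n+1}\ge\tfrac34g_n-0.18\,g_{n-1}-\frac{q_{n-1}}{4n}\,\mathbb EX_+^{n-1}-(-1)^n\nu_n .$$
The first two terms sum to at least $0.43\,g_n\ge0.43\times0.31/[n(n-1)]$. By (3) and (15), the third has magnitude at most $\sqrt{2/3}\,/[4\pi n(n-1)]<0.065/[n(n-1)]$. Hence
$$2Dg_{n+1}\ge\frac{0.068}{n(n-1)}-(-1)^n\nu_n .\tag{19}$$

If $n$ is odd, then $Dg_{n+1}\ge0$, and $H(n+1)$ follows.

If $n\ge6$ is even, we use (19) at both $n-1$ and $n$:
$$b_{n+1}\ge b_{n-1}+\tfrac12\big[(n-1)\nu_{n-1}-n\nu_n\big]\ge b_{n-1}\ge0.31 .$$
Consequently
$$2w_{n+1}\ge\frac{0.068}{n(n-1)}+\frac23\cdot\frac{0.31}{n(n+1)}-\frac{3\cdot2^{-n}}{\sqrt{3\pi(n-1)}} .$$
At $n=6$, the positive terms sum to more than $0.0071$, and the negative term has magnitude less than $0.0069$. When $n$ increases by $2$, each positive term is divided by less than $2$, while the negative term is divided by more than $4$. So $w_{n+1}>0$, which completes the induction.

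It remains to prove $Dq_n\ge q_n/3$. By (6), this is equivalent to $(n-1)g_n\le\frac23q_n$. It is trivial for $n=1$. For $n=2$ it follows from $g_2\le9/64$ and $q_2=\frac38-g_2$. For $n=4$ it is part of (14).

For the other values of $n$, we combine (13), (16), (18) and $\Xi_3(-z)\ge0$:
$$2Dq_n\ge q_n\big(1-\mathbb EX_+^n\big)-\mathbf 1_{\{n\text{ even}\}}\,\mathbb EZ^{n-1}.$$
For odd $n\ge3$, the bound $\mathbb EX_+^n<0.27$ suffices. For even $n\ge6$, we have $\mathbb EX_+^n<0.19$ and $q_n\ge\sum_{j>n}g_j\ge0.31/n$. Then
$$\big(\tfrac13-\mathbb EX_+^n\big)q_n>\frac{0.044}n>\frac{2^{1-n}}{\sqrt{15\pi}}\ge\mathbb EZ^{n-1}.$$
This proves (11).

### D. Extension to $p\ge1/4$: proof of Theorem 1

Every $p\ge1/4$ corresponds to $a=\frac34\lambda$ with $0\le\lambda\le1$. By (7), the inequality $Dq_m\ge q_m/3$ holds for all such $p$.

The sequence $w_j$ needs more care, because $w_3$ can be negative. At $p=1/4$, put $\omega=\max(0,-w_3)$. By (9), $w_3=\frac{10}3g_3-g_2\ge-g_2/6$, whereas $w_2=\frac73g_2$. Together with (11), this gives the termwise bound
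$$(w_2,w_3,w_4,w_5,\dots)\ge\omega\,(3,-1,1,0,\dots).$$
By (7), at $a=\frac34\lambda$,
$$w_j\ge\lambda^2\omega\,(3P_0-P_1+P_2),\qquad P_i=\mathrm{Prob}(K_{j-2}=i).$$
For $j\ge4$ we have $P_1^2\le4P_0P_2$, so $P_1\le P_0+P_2$ and $w_j\ge0$. Evaluating the same bound at $j=2,3,4$ gives $w_2\ge0$ and
$$w_2+w_3\ge\lambda^2\omega(6-4\lambda)\ge0,\qquad w_3+w_4\ge6\lambda^2\omega(1-\lambda)^2\ge0 .$$
Thus, for $p\ge1/4$, every sum of two or more consecutive $w_j$ is nonnegative.

We now differentiate (1). There are three cases.

* For $m\ge2$ and $k\ge1$,
$$DC_p(m,m+k)=Dq_m\sum_{j=k+1}^{k+m}g_j+q_m\sum_{j=k+1}^{k+m}Dg_j\ \ge\ q_m\sum_{j=k+1}^{k+m}w_j\ \ge\ 0 .$$
* For $m=1$ and $j\ge2$, we have $DC_p(1,j)=q_1(Dg_j+g_j)$. If $j\ne3$, this is at least $q_1w_j\ge0$. If $j=3$, it equals $q_1(4g_3-g_2)$, which is at least $q_1(4p-1)g_2\ge0$ by (9).
* On the diagonal, $DC_p(m,m)=(1-2q_m)Dq_m\ge0$.

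So $C_p(m_1,m_2)$ is non-increasing on $[1/4,1]$. It is a polynomial in $p$ that vanishes at $p=1$ and, by (9), is positive for $0<p<1$. It is therefore strictly decreasing on $[1/4,1]$. ∎

## IV. Statistics of the number of records for arbitrary $0\le p\le1$

We prove Theorem 3 by showing that $D$ applied to each quantity is positive for $0<p<1$. Write $\mu_N=\langle R_N\rangle$.

### A. Average, variance and covariances

We have already seen that $D\mu_N=Nq_N>0$.

Let $1\le M\le N$. Deleting a step $i\le M$ replaces the pair $(R_M,R_N)$, in law, by $(R_{M-1},R_{N-1})$. Deleting a step $M<i\le N$ replaces it by $(R_M,R_{N-1})$. Thus (4) gives
$$D\langle R_MR_N\rangle=N\langle R_M\sigma_N\rangle+M\langle\sigma_MR_{N-1}\rangle .$$
Subtracting $D(\mu_M\mu_N)$, we get
$$D\,\mathrm{Cov}(R_M,R_N)=N\sum_{m=1}^MC_p(m,N)+M\sum_{m=1}^{N-1}C_p(M,m)-Mq_Mq_N .$$
All the correlations are nonnegative by (1). The term $MC_p(M,M)=Mq_M(1-q_M)$ occurs in the first sum if $M=N$, and in the second otherwise. Since $q_M,q_N\le a/2$,
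$$D\,\mathrm{Cov}(R_M,R_N)\ge Mq_M(1-q_M-q_N)\ge Mp\,q_M>0 .$$
The failures found in Section II C therefore disappear once $C_p$ is summed over $m_1\le M$ and $m_2\le N$. The case $M=N$ is the variance.

### B. Fano factor

Define
$$S_N=\tfrac12\langle R_N(R_N+1)\rangle=\sum_{i+k\le N}q_iq_k,\qquad r_N=S_N-S_{N-1}=\sum_{i=0}^Nq_iq_{N-i}.$$
Then $F_N=2S_N/\mu_N-\mu_N-1$, and (5) gives
$$DF_N=\frac N{\mu_N^2}\Big[2r_N\mu_N-q_N\big(2S_N+\mu_N^2\big)\Big].\tag{20}$$

We separate the constant part of the record rate. Write $q_i=c+t_i$ for $0\le i\le N$, where $c=q_N$ and $t_i\ge0$. Put $A=\sum_{i=0}^N t_i$ and $y=(N+1)c$. Expanding the sums gives
$$\mu_N=y+A,\qquad r_N\ge c(y+2A),\qquad 2S_N\le y(y+c)+4yA+2A^2 .$$
On substitution in (20), the terms $y^2$ and $yA$ cancel, and we obtain
$$DF_N\ge\frac{Nc}{\mu_N^2}\big[A^2-(N+1)c^2\big].\tag{21}$$

The sequence $(N+1)\binom{2N}N^216^{-N}$ is decreasing, because $(N+2)(2N+1)^2<4(N+1)^3$. For $N\ge3$, Eq. (3) therefore gives $(N+1)c^2\le(10/16)^2$, whereas $A\ge1-c\ge11/16$.

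For $N=2$, Eq. (2) gives $q_2=(\rho_2+q_1^2)/2\le(1+q_1)/4$. So $A=1+q_1-2q_2\ge2c$, and $A^2>3c^2$.

In both cases the right-hand side of (21) is positive.

For $N=1$, we have $F_1=q_1(1-q_1)/(1+q_1)$ with $q_1=(1-p)/2$. This increases with $p$ on $[0,3-2\sqrt2]$, for every $f_0$. The restriction $N\ge2$ is thus necessary, even for continuous jumps. ∎

## V. Summary and conclusion

We have determined how a staying probability affects record fluctuations for all symmetric random walks. The covariances of the record numbers always decrease with $p$, and so does the Fano factor for $N\ge2$.

The two-time correlation is more delicate. For continuous jumps it is reduced, at distinct times, by a factor between $(1-p)^3$ and $1-p$, which proves the conjecture of [5]. On a lattice, parity effects can make it increase. These effects can never reverse its decrease once $p\ge1/4$, and the $\pm1$ walk shows that no smaller universal threshold exists.

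We have not characterized the individual laws $f_0$ for which $C_p$ decreases on all of $[0,1]$. Theorem 2 shows that this class contains every continuous law and no recurrent law on the odd integers.

## Appendix: Short-time inequalities

### 1. Constraints on the return probabilities

At $p=0$ we claim that
$$v_2\le\tfrac12,\qquad v_3\le\tfrac18,\qquad \tfrac32v_2^2\le v_4\le\min\big(v_2,\tfrac38\big),\qquad v_5\ge\tfrac32v_2v_3 .\tag{A1}$$
The upper bounds on $v_2$ and $v_4$ follow from (12) and $|Y|\le1$.

For the lower bounds, let $k=2$ or $3$. Consider the event
$$\mathcal A=\{\eta_1+\eta_2=0,\ \ \eta_3+\dots+\eta_{k+2}=0\},$$
and the event $\mathcal A'$ obtained by exchanging $\eta_2$ and $\eta_3$. Each has probability $v_2v_k$ and implies $x_{k+2}=0$. On their intersection, $\eta_2=\eta_3$. Reversing the signs of $\eta_1$ and $\eta_2$ preserves $\mathcal A$ and turns this condition into the disjoint condition $\eta_2=-\eta_3$. So the intersection has probability at most $v_2v_k/2$, and $v_{k+2}\ge\frac32v_2v_k$.

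For $v_3$, three nonzero jumps can sum to zero only if one magnitude is the sum of the other two. In that case two of the eight sign choices work. Let $\pi_y=\mathrm{Prob}(|\eta|=y)$ and $\tau_y=\mathrm{Prob}(|\eta|>y)$. Summing over atoms and using the Cauchy–Schwarz inequality,
$$v_3=\frac34\sum_{y'}\pi_{y'}\sum_{0<y<y'}\pi_y\pi_{y'-y}\le\frac34\sum_y\pi_y^2\,\tau_y .$$
Since $3\tau_y^2-3\tau_y\pi_y+\pi_y^2\ge0$, we have $6\pi_y^2\tau_y\le(\tau_y+\pi_y)^3-\tau_y^3$. The intervals $(\tau_y,\tau_y+\pi_y)$ are disjoint subsets of $[0,1]$. Hence $\sum_y\pi_y^2\tau_y\le1/6$, and $v_3\le1/8$.

### 2. Proof of (14)

Expanding (8) gives
$$\gamma_2=\frac18+\frac{v_2}4,\qquad \gamma_3=\frac1{16}-\frac{v_2}8+\frac{v_3}6,\qquad \gamma_4=\frac5{128}-\frac{v_2}{32}-\frac{v_3}{12}+\frac{v_4}8-\frac{v_2^2}{32},$$
$$\gamma_5=\frac7{256}-\frac{v_2}{64}-\frac{v_3}{48}-\frac{v_4}{16}+\frac{v_2^2}{64}+\frac{v_5}{10}-\frac{v_2v_3}{24}.$$
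At $p=1/4$, Eq. (7) reads $g_j=9\cdot4^{-j}\sum_k\binom{j-2}k3^k\gamma_{k+2}$. With $\kappa=2^{15}/9$,
$$\begin{aligned}
\kappa g_2&=256+512v_2,\\
\kappa g_3&=160-64v_2+256v_3,\\
\kappa g_4&=109-100v_2+32v_3+144v_4-36v_2^2,\\
8\kappa g_5&=635-548v_2-336v_3+432v_4-108v_2^2+691.2\,v_5-288v_2v_3 ,
\end{aligned}$$
where all coefficients are exact. The bounds on $g_2$ are immediate. The other five inequalities follow from (A1).

**(i)** For $g_4\ge g_3/2$:
$$\kappa(2g_4-g_3)=58-136v_2-192v_3+288v_4-72v_2^2\ge34-136v_2+360v_2^2>0 .$$

**(ii)** We have $3(w_3+w_4)=13g_4+4g_3-3g_2$, so
$$3\kappa(w_3+w_4)=1289-3092v_2+1440v_3+1872v_4-468v_2^2\ge1289-3092v_2+2340v_2^2>0 .$$
The final quadratics in (i) and (ii) have negative discriminants.

**(iii)** We have $3w_5=16g_5-9g_4$, so
$$\begin{aligned}
3\kappa w_5&=289-196v_2-960v_3-432v_4+108v_2^2+1382.4\,v_5-576v_2v_3\\
&\ge127-196v_2-(960-1497.6\,v_2)\,v_3\ \ge\ 7-8.8\,v_2\ >\ 0 .
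\end{aligned}$$

**(iv)** On $0\le v_2\le1/2$,
$$8\kappa g_5\ge593-548v_2+540v_2^2\ge454 .$$
Hence $20g_5\ge180\times454/2^{18}>0.31$.

**(v)** Since $q_4=\frac38-g_2-g_3-g_4$, the inequality $3g_4\le\frac23q_4$ is equivalent to $2g_2+2g_3+11g_4\le\frac34$. Using $v_2\ge v_4$,
$$\kappa(2g_2+2g_3+11g_4)=2031-204v_2+864v_3+1584v_4-396v_2^2\le2139+1380v_4\le2656.5 .$$
This is less than $3\kappa/4=8192/3$, which completes the proof of (14). ∎
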